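\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{From Arbitrary Proxies to Demand Counterfactuals:\\ Inference without a Rate Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Christensen and Compiani (2026) correct demand counterfactuals for error in product embeddings, provided the error is $o_p(T^{-1/4})$ and the number of latent attributes is known. We remove both requirements for the Gaussian mixed logit model with microdata, at no cost in asymptotic variance. Given an upper bound on the number of attributes, our confidence intervals are uniformly valid however weak the attributes are. Identification and nonsingular information are derived from primitive conditions. We also extend Berry's inversion: shares and substitution effects determine the covariance of utilities through a strictly concave program. Two results mark the limits. With market-level data alone, some condition on the proxies is necessary under the original assumptions. With many products and Gaussian shifters, the latent covariance can be learned if and only if the number of consumers grows faster than the square of the number of products.
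\end{abstract}

\section{Introduction}

Substitution in the demand models of Berry, Levinsohn and Pakes (1995, 2004) is governed by product attributes. When the relevant attributes $e$ are hard to measure, researchers replace them with proxies $\tilde e$, such as embeddings of text or images. Errors in the proxies then carry over to estimated elasticities, diversion ratios and welfare effects.

Christensen and Compiani (2026, henceforth CC) collect the attributes and taste parameters in a composite parameter $\gamma$ and correct the plug-in estimator of a counterfactual. Their main result (Proposition 1, with an analogue for individual data in Proposition 5) shows that the corrected estimator is asymptotically centered and mixed normal, with a variance $V_{bc}$ that is efficient given the moments used. It has three substantive hypotheses. First, the value of $\gamma$ implied by the proxies must be within $o_p(T^{-1/4})$ of the truth, where $T$ is the sample size. CC regard a condition of this kind as seemingly unavoidable. It rules out a fixed, imperfect embedding. Second, the proxies must have the right dimension. Third, an information matrix for $\gamma$ must be nonsingular. This matrix degenerates as a latent attribute becomes weak.

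In this paper, we remove all three hypotheses for the leading model in CC, the mixed logit with normal random coefficients and microdata. In their place we use a rank condition on observables and one continuous consumer covariate that affects the alternatives differently. Proposition~\ref{p:main} gives an estimator whose asymptotic variance is at most $V_{bc}$, whatever the quality or dimension of the proxies. It also gives confidence intervals that are uniformly valid when latent attributes are weak or absent. Proposition~\ref{p:case2} does the same for individual data with a random price coefficient. The estimator learns the latent covariance from choices, and uses the proxies only as starting values.

Our approach rests on two facts about the Gaussian mixed logit. The first is that choice probabilities along a single line segment determine the whole covariance matrix of utilities, both globally and to first order, at every rank. The second is that social surplus, with shares held fixed by a Legendre transform, is \emph{strictly concave in that covariance matrix} (Proposition~\ref{p:concave}). Berry (1994) inverts shares for mean utilities. Concavity allows one to invert shares and substitution effects for mean utilities and covariance together. With product-specific consumer shifters, the search over latent attributes therefore reduces to convex programs and a scalar grid (Proposition~\ref{p:pilot}).

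We also ask whether conditions on the proxies can always be dropped. They cannot. With market-level data alone, $2^{J-1}$ different attribute vectors for $J$ products can fit the same data and each satisfy CC's regularity conditions (Proposition~\ref{p:agg}). With $N$ consumers facing Gaussian shifters and $J\to\infty$, the latent covariance can be estimated consistently without proxies exactly when $N/J^2\to\infty$ (Proposition~\ref{p:many}).

Our work is related to methods that relax first-step rate conditions, such as iteration (Robinson, 1988) and higher-order orthogonality (Mackey, Syrgkanis and Zadik, 2018; Bonhomme, Jochmans, Newey and Weidner, 2026). These still need a first step that approaches the truth. Estimating latent attributes from choices is an old idea (Elrod and Keane, 1995; Goettler and Shachar, 2001). The standard extremum theory for such estimators assumes global identification, known rank and nonsingular information, and leaves a nonconvex search. Fox, Kim, Ryan and Bajari (2012) and Berry and Haile (2024) identify far more general demand systems from richer variation. Here normality buys regular estimation from one covariate.

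Several ingredients are borrowed. The composite parameter and the form of the correction are due to CC. Using scores as micro moments follows Conlon and Gortmaker (2025) and Grieco, Murry, Pinkse and Sagl (2025). Variance coordinates and a Newton step that ignores the boundary are due to Ketz (2018, 2019). Our smooth switch between weak and strong attributes is in the spirit of Andrews and Cheng (2012); Choi, Kwon and Liao (2023) treat overspecified rank in large matrix models. Share inversion by convex duality appears in Galichon and Salani\'e (2022). Our concavity proof uses the matrix-valued log-concavity of Raufi (2013) and follows the $L^2$ argument of Cordero-Erausquin (2019). To our knowledge, its application to logit demand is new.

Sections~\ref{s:1} and~\ref{s:2} describe the estimators for the two empirical settings in CC. Section~\ref{s:theory} states the results and Section~\ref{s:conc} concludes. Proofs are in Appendix~\ref{s:proofs}.

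\section{Case 1: Endogenous Prices}\label{s:1}

\subsection{Model and Data}

Let $\phi(v)=\log(1+\sum_j\exp v_j)$. Its gradient $\Lambda(v)$ is the vector of logit probabilities and its Hessian is $M(v)=\diag(\Lambda)-\Lambda\Lambda'$. For $\Omega\succeq0$, put
\[
\sigma(v,\Omega)=\E[\Lambda(v+\nu)],\qquad \nu\sim N(0,\Omega).
\]
The index $0$ denotes the outside option, so that $\sigma_0=1-\sum_{j\ge1}\sigma_j$.

There are $T$ markets, each offering a subset of $J$ products. Utilities are $u_{i0t}=\varepsilon_{i0t}$ and
\[
u_{ijt}=\delta_{jt}+(C_t(\eta)y_{it})_j+\nu_{ijt}+\varepsilon_{ijt},\qquad \delta_t=X_t\beta+\xi_t,\qquad \nu_{it}\sim N(0,\Omega_t(\eta)).
\]
The $\varepsilon_{ijt}$ are iid type 1 extreme value, the consumer covariates $y_{it}$ have known distribution $P_t$, and $y_{it},\nu_{it},\varepsilon_{it}$ are independent. The maps $C_t(\cdot)$ and $\Omega_t(\cdot)$ are linear and known from market data. We write $\gamma=(\beta,\eta)$ and $\eta=(\eta_1,\Omega)$. The $J\times J$ matrix $\Omega=e\Sigma_ee'$ is the covariance generated by the latent attributes, and its rank is their effective number. The parameter space is
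\[
\Gamma=\mathcal B\times\mathcal E,\qquad \mathcal E=\mathcal E_1\times\{0\preceq\Omega\preceq\bar\omega I\},
\]
where $\mathcal B$ and $\mathcal E_1$ are compact and convex with nonempty interior, and $\Omega_t(\eta)\succeq0$ on $\mathcal E$.

\begin{example}[Micro BLP]\label{ex}
Consider Example 2 of CC. Let the rows of $x_t$ hold prices and the attributes that vary across markets. Attributes that do not vary are counted in $e$. Let $y_{it}$ stack demographics $y^\circ_{it}$ and, if present, a vector $\bar y_{it}$ of consumer-product shifters. Restricting to the products offered,
\[
X_t=[I,\ x_t],\qquad C_t(\eta)y_{it}=(x_t\Pi'+B)y^\circ_{it}+\pi\bar y_{it},\qquad \Omega_t(\eta)=\Omega+x_t\Sigma x_t',
\]
with $B=e\Pi_e'$ and $\eta_1=(\Pi,B,\pi,\Sigma)$. This is CC's composite parameter, with covariance matrices in place of their Cholesky factors.
\end{example}

We observe shares $s_t$, regressors $X_t$ and instruments $Z_t$ in every market. In markets $t\le\tau$ we also observe covariates $y_{it}$ and choice indicators $d_{it}$ for a random sample of $N_t$ consumers. Let $\delta_t(\eta)$ be the unique solution of $s_t=\int\sigma(\delta+C_t(\eta)y,\Omega_t(\eta))\,dP_t(y)$ (Berry, 1994). The aggregate moments and the micro log-likelihood are
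\begin{align*}
g_t(\gamma)&=Z_t(\delta_t(\eta)-X_t\beta),\\
\ell(\eta)&=\sum_{t\le\tau}\sum_{i\le N_t}\sum_{j\ge0}d_{ijt}\log\sigma_j\big(\delta_t(\eta)+C_t(\eta)y_{it},\Omega_t(\eta)\big).
\end{align*}
Let $I_t(\gamma)$ be the Fisher information per consumer in market $t$. We pad $I_t$ and the score $\dot\ell$ with zeros in the positions of $\beta$. As in CC, the target is $\kappa_0=\E[k_t(\gamma_0)]$, where $k_t$ is a known function of market-level data and $\gamma$.

\subsection{Bias Correction for Counterfactuals}\label{s:bc}

We start from a \emph{pilot} $\check\eta=(\check\eta_1,\check\Omega)\in\mathcal E$, by which we mean any estimator with
\begin{equation}\label{e:pilot}
\ell(\check\eta)\ge\ell(\eta_0)-O_p(1).
\end{equation}
A maximizer of $\ell$ is automatically a pilot. Section~\ref{s:comp} constructs another by convex programming.

Fix a working dimension $r\in\{0,\dots,J\}$. Obtain $\hat\Omega$ from $\check\Omega$ by setting its $J-r$ smallest eigenvalues to zero, and let $\hat P$ project onto the corresponding $J-r$ eigenvectors. Put $\hat\eta=(\check\eta_1,\hat\Omega)$. Let $\hat\beta$ minimize $\|\sum_tg_t(\beta,\hat\eta)\|$ over $\mathcal B$, which is a linear IV problem, and set $\hat\gamma=(\hat\beta,\hat\eta)$.

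With dots denoting derivatives and all functions evaluated at $\gamma_0$, define
\[
G=\E[\dot g_t],\qquad V=\Var(g_t),\qquad K=\mathrm{Cov}(g_t,k_t),\qquad h=\E[\dot k_t]-G'V^{-1}K.
\]
Hats on these objects denote sample analogues at $\hat\gamma$. Let $\bar g$ and $\bar k$ be the sample means of $g_t(\hat\gamma)$ and $k_t(\hat\gamma)$, and let $\hat s_k^2$ be the sample variance of the latter. Set
\[
\hat S=\hat G'\hat V^{-1}\bar g-\frac1T\dot\ell(\hat\eta),\qquad
\hat H=\hat G'\hat V^{-1}\hat G+\sum_{t\le\tau}\frac{N_t}{T}I_t(\hat\gamma).
\]
Let the columns of $\hat U$ be a basis for the directions $\dot\gamma$ with $\hat P\dot\Omega\hat P=0$. When $\hat\Omega$ has rank $r$, these are the directions that preserve its rank to first order. Writing $\lambda_r$ for the $r$th largest eigenvalue, with $\lambda_0=\infty$, define
\begin{equation}\label{e:W}
\begin{gathered}
\hat R=\hat U(\hat U'\hat H\hat U)^{-1}\hat U',\qquad
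\hat w=\min\{1,\sqrt T\lambda_r(\hat\Omega)/\log T\},\\
\hat W=\hat w\hat R+(1-\hat w)\hat H^{-1}.
\end{gathered}
\end{equation}
The \emph{corrected estimator} and its estimated variance are
\begin{align}
\hat\kappa_r&=\bar k-\hat K'\hat V^{-1}\bar g-\hat h'\hat W\hat S,\label{e:k}\\
\hat V_r&=\hat s_k^2-\hat K'\hat V^{-1}\hat K+\hat h'\hat W\hat H\hat W\hat h.\label{e:v}
\end{align}
When $\hat w=1$, this is CC's correction, evaluated at the pilot and with scores as micro moments. When the $r$th attribute is weak, the set of rank-$r$ matrices is sharply curved near the truth and linearizing it is unsafe. The weight then shifts to a correction in all covariance directions. Finally, let $\hat r$ be the number of eigenvalues of $\check\Omega$ above $\log T/\sqrt T$.

\subsection{Computing the Pilot}\label{s:comp}

Given a distribution for covariates $y$, let $\tilde y=(1,y')'$ and
\begin{equation}\label{e:Psi}
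\Psi(\Omega;\mu)=\min_{b=[\delta,\,C]}\big\{\E[\phi(b\tilde y+\nu)]-\tr(b'\mu)\big\},\qquad \nu\sim N(0,\Omega).
\end{equation}
This convex problem chooses $b$ so that the model matches the moments $\mu=\E[d\tilde y']$. Without covariates it is Berry's inversion. We show below that $\Psi$ is strictly concave in $\Omega$, and that $2\nabla_\Omega\Psi$ is the average matrix of derivatives of choice probabilities with respect to mean utilities. That matrix can be estimated under the following condition, which is used only for computation.

\begin{assumption}\label{a:shift}
In each market $t\le\tau$, write $y=(y^c,y^d)$, where $y^d$ may be empty.
\begin{enumerate}[label=(\roman*),nosep]
\item $y^c$ includes a vector $\bar y$, with one entry per product, that enters utilities only as $\pi\bar y$. Here $\pi$ is a coordinate of $\eta_1$ and $|\pi_0|$ is bounded away from zero.
\item On some event $\{y^d=y^d_*\}$, $y^c$ has a subprobability density $f$ that is bounded away from zero on a cube.
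\end{enumerate}
\end{assumption}

Let the cube have center $c$ and half-width $a\le1$. Let $q$ be the density proportional to $\prod_k(a^2-(y^c_k-c_k)^2)_+$. Summing over consumers with $y^d_{it}=y^d_*$, form
\[
\hat\mu_t=\frac1{N_t}\sum_i\frac{q(y^c_{it})}{f(y^c_{it})}\,d_{it}\,(1,y^{c\,\prime}_{it}),\qquad
\hat D_t=-\frac1{N_t}\sum_i\frac{d_{it}\nabla_{\bar y}q(y^c_{it})'}{f(y^c_{it})}.
\]
Let $\mathcal K_\omega=\{\Omega\succeq0:\max_j\Omega_{jj}\le\omega\}$, with $\omega$ large enough that it contains $\Omega_t(\mathcal E)$. For each nonzero multiple $\pi$ of $T^{-1/2}$ in the range allowed by $\mathcal E_1$:
\begin{enumerate}[label=(\alph*),nosep]
\item Let $\check\Omega_t$ maximize $2\Psi(\Omega;\hat\mu_t)-\tr(\Omega\hat D_t)/\pi$ over $\mathcal K_\omega$, using covariates $y^c\sim q$ in \eqref{e:Psi}.
\item Obtain $\check C_t$ by solving \eqref{e:Psi} with $\Omega=\check\Omega_t$, $y\sim P_t$ and $\mu=N_t^{-1}\sum_{i\le N_t}d_{it}\tilde y_{it}'$.
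\item Let $\check\eta(\pi)\in\mathcal E$ be the least squares fit of $(C_t(\eta),\Omega_t(\eta))_{t\le\tau}$ to $(\check C_t,\check\Omega_t)_{t\le\tau}$.
\end{enumerate}
All three steps are convex programs. If one has no solution, choose $\check\eta(\pi)$ arbitrarily. The \emph{convex pilot} is the $\check\eta(\pi)$ with the largest likelihood.

\subsection{Practitioner's Guide}

\begin{enumerate}[nosep]
\item Compute the convex pilot if Assumption~\ref{a:shift} holds, and maximize $\ell$ otherwise. Any proxies may be used for starting values.
\item Choose an upper bound $r$ on the number of latent attributes. The choice $r=J$ is always valid. The choice $r=\hat r$ has a pointwise guarantee only.
\item Report $\hat\kappa_r\pm1.96(\hat V_r/T)^{1/2}$, using \eqref{e:k} and \eqref{e:v}.
\end{enumerate}

\section{Case 2: Individual-Level Price Variation}\label{s:2}

We now observe iid choices, prices and covariates $(d_i,p_i,y_i)$ for $n$ consumers, with
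\[
u_{ij}=\xi_j+\alpha_ip_{ij}+(Cy_i)_j+\nu_{ij}+\varepsilon_{ij},\qquad\alpha_i\sim N(\bar\alpha,\varsigma),\quad\nu_i\sim N(0,\Omega).
\]
The unobservables are independent of each other and of $(p_i,y_i)$, so choice probabilities are $\sigma(\xi+\bar\alpha p_i+Cy_i,\ \Omega+\varsigma p_ip_i')$. This is Example 3 of CC when price is the only consumer-level variable with a random coefficient and all product attributes are counted in $e$. It includes their simulation design. The matrix $C$ lies in a given linear space, and $y_i$ may be empty.

The parameter $\gamma=(\xi,\bar\alpha,\varsigma,C,\Omega)$ ranges over a set of the same form as $\mathcal E$, with $\varsigma\ge0$. The target is $\kappa_0=\E[k_i(\gamma_0)]$, where $k_i$ depends on $(p_i,y_i)$. Let $\ell$ be the log-likelihood and take any pilot in the sense of \eqref{e:pilot}. The estimator is that of Section~\ref{s:bc} with $T=n$ and with all terms involving $g_t$ deleted. Thus $\hat S=-\dot\ell(\hat\gamma)/n$, and $\hat H$ is the sample average of the conditional Fisher information at $\hat\gamma$.

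\section{Theory}\label{s:theory}

\subsection{Case 1: Endogenous Prices}

\subsubsection{Theory for Bias Correction}

The number of products is fixed. We condition on the market-level variables of the $\tau$ markets with microdata. Let $\mathcal P$ be a class of data generating processes with $\gamma_0\in\Gamma$ that share $(X_t,C_t(\cdot),\Omega_t(\cdot),P_t)_{t\le\tau}$ and satisfy the following with common constants $\epsilon,\bar C>0$.

\begin{assumption}\label{a:1}
\leavevmode
\begin{enumerate}[label=(\roman*),nosep]
\item Markets $t>\tau$ are iid and independent of the microdata, with $\E[g_t(\gamma_0)]=0$. On $\{\gamma\in\Gamma:\|\gamma-\gamma_0\|\le\epsilon\}$, $k_t$ and $g_t$ are twice continuously differentiable. There they and their first two derivatives are bounded by $\bar F_t$, with $\E[\bar F_t^4]\le\bar C$. For $t\le\tau$, $\bar F_t$ and $\|\xi_t\|$ are at most $\bar C$.
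\item $V\succeq\epsilon I$ and $\E[Z_tX_t]'\E[Z_tX_t]\succeq\epsilon I$.
\item For $t\le\tau$, $T/N_t\to\rho_t\in(0,\infty)$, and $P_t$ has finite sixth moments and nonsingular variance.
\item The linear map $\eta\mapsto(C_t(\eta),\Omega_t(\eta))_{t\le\tau}$ is injective.
\item For $t\le\tau$, the support of $P_t$ contains a line segment with a fixed direction $y_t^*$, and the entries of $(0,C_t(\eta_0)y_t^*)$ are at least $\epsilon$ apart.
\end{enumerate}
\end{assumption}

Part (i) is CC's smoothness condition in covariance coordinates. Part (ii) asks the instruments to be relevant only for the linear parameters. Part (iv) involves only observables. In Example~\ref{ex} it holds if two markets with microdata offer all products and $[x_1,x_2]$ has full column rank. One such market suffices if $\Pi$ and $\Sigma$ are absent. Part (v) holds if, say, income is continuous and has a different slope for each alternative. Ties cannot be allowed in general. With four products that have equal mean utilities and slopes, the nests $\{1,2\},\{3,4\}$ and $\{1,3\},\{2,4\}$ generate the same microdata.

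No part of Assumption~\ref{a:1} refers to proxies or bounds an eigenvalue of $\Omega_0$ from below.

Let $H=G'V^{-1}G+\sum_{t\le\tau}I_t(\gamma_0)/\rho_t$. If $\rank\Omega_0\le r$, let $P$ be an orthogonal projector of rank $J-r$ with $\Omega_0P=0$. Define $R,w,W$ from $(H,P,\Omega_0)$ as in \eqref{e:W}, and put
\[
V_r=\Var(k_t(\gamma_0))-K'V^{-1}K+h'WHWh.
\]
If $P$ is not unique then $w=0$, so its choice does not affect $V_r$.

\begin{proposition}\label{p:main}
Let Assumption~\ref{a:1} hold and let $\check\eta$ be a pilot. Then the eigenvalues of $H$ are bounded away from zero on $\mathcal P$, and the following hold.
\begin{enumerate}[label=(\roman*)]
\item Fix $r$. Along every sequence in $\mathcal P$ with $\rank\Omega_0\le r$ and $\liminf V_r>0$,
\[
\sqrt T(\hat\kappa_r-\kappa_0)/\hat V_r^{1/2}\to_dN(0,1),\qquad\hat V_r-V_r\to_p0.
\]
\item Fix an element of $\mathcal P$ and let $r_0=\rank\Omega_0$. Then $\Pr(\hat r=r_0)\to1$ and
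\[
\sqrt T(\hat\kappa_{\hat r}-\kappa_0)\to_dN(0,V^*),\qquad V^*=\Var(k_t(\gamma_0))-K'V^{-1}K+h'Rh,
\]
where $R$ is computed with $r=r_0$. Moreover $\hat V_{\hat r}\to_pV^*$.
\item In Example~\ref{ex}, let $V_{bc}$ be the variance in Proposition 1 of CC, computed with the true dimension, the same instruments, and any micro moments satisfying their Assumption 1. Then $V^*\le V_{bc}$. Equality holds if the scores are affine functions of those micro moments.
\end{enumerate}
\end{proposition}

Parts (ii) and (iii) deliver CC's conclusion with no condition on the proxies and no knowledge of the dimension. Conditional convergence for almost every realization of the first $\tau$ markets implies the stable convergence that CC state.

\begin{remark}[Uniformity]
Because part (i) holds along arbitrary sequences, coverage is uniform over weak attributes and over the boundary of $\Gamma$. With $r=J$ it is uniform over all ranks. If $r$ is the true dimension and the attributes are strong, this uniformity costs nothing, since then $V_r=V^*$ for large $T$. Part (ii) is pointwise, as is usual after consistent model selection (Leeb and P\"otscher, 2005).
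\end{remark}

\subsubsection{Theory for the Pilot}

Call a density $q$ \emph{strongly log-concave} if $q(y)\exp(\|y\|^2/2)$ is log-concave. The density $q$ of Section~\ref{s:comp} has this property. Let $\mathcal U$ be the interior of the set of matrices $\E[p(y)\tilde y']$, where $p$ ranges over all choice probability functions. Let $s$ be the first column of $\mu$, and put $M_s=\diag(s)-ss'$ and $\|A\|_s^2=\tr(AM_sAM_s)$.

\begin{proposition}\label{p:concave}
Let $y$ be empty or have a strongly log-concave density. Let $\mu\in\mathcal U$ and $\Omega\succeq0$. Then \eqref{e:Psi} has a unique minimizer $b=[\delta,C]$. Write $M=M(b\tilde y+\nu)$ and let $\omega\ge\max_j(\Omega+CC')_{jj}$. Then $2\nabla_\Omega\Psi=\E[M]$, and for every symmetric $A$,
\begin{gather}
\frac{1}{1+2\omega}\,\E[\tr(AMAM)]\le-2\nabla^2_\Omega\Psi[A,A]\le\E[\tr(AMAM)],\label{e:curv}\\
\exp(-8\omega)\|A\|_s^2\le\E[\tr(AMAM)]\le\exp(32\omega)\|A\|_s^2.\label{e:norm}
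\end{gather}
In particular, $\Psi$ is strictly concave in $\Omega$, and $(b,\Omega)\mapsto(\E[d\tilde y'],\E[M])$ is one-to-one.
\end{proposition}

\begin{remark}[A contraction for the covariance]
Take $y$ empty. Suppose the shares $s$ and their Jacobian $D$ are generated by a covariance in $\mathcal K_\omega$. By \eqref{e:curv} and \eqref{e:norm}, that covariance is the unique fixed point of
\[
\Omega\mapsto\mathrm{Proj}_{\mathcal K_\omega}\big(\Omega+\exp(-32\omega)M_s^{-1}(2\nabla_\Omega\Psi(\Omega;s)-D)M_s^{-1}\big),
\]
where the projection is in $\|\cdot\|_s$. This map is a contraction with modulus at most $1-\exp(-40\omega)/(1+2\omega)$. The bound is crude in $\omega$, but it depends on neither $J$ nor $s$.
\end{remark}

\begin{proposition}\label{p:pilot}
Under Assumptions~\ref{a:shift} and~\ref{a:1}, the convex pilot satisfies \eqref{e:pilot} along every sequence in $\mathcal P$. Hence Proposition~\ref{p:main} applies to it.
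\end{proposition}

\subsection{Case 2: Individual-Level Price Variation}

Now let $\mathcal P$ be a class of processes that share the distribution of $(p_i,y_i)$ and satisfy the following.

\begin{assumption}\label{a:2}
\leavevmode
\begin{enumerate}[label=(\roman*),nosep]
\item $k_i$ satisfies the smoothness and moment conditions of Assumption~\ref{a:1}(i), and $|\bar\alpha_0|\ge\epsilon$.
\item $(p_i,y_i)$ has finite sixth moments and nonsingular variance.
\item Its support contains $(up^*,y^*)$ for all $u$ in an open interval of $(0,\infty)$, where the entries of $(0,p^*)$ are distinct.
\end{enumerate}
\end{assumption}

Part (iii) holds whenever prices range over an open set at some value of the covariates.

\begin{proposition}\label{p:case2}
Under Assumption~\ref{a:2}, the eigenvalues of the Fisher information $H$ are bounded away from zero on $\mathcal P$. Parts (i) and (ii) of Proposition~\ref{p:main} hold with $T=n$, $h=\E[\dot k_i(\gamma_0)]$ and the term $K'V^{-1}K$ deleted. Whenever Assumption 3 of CC also holds, $V^*$ equals the efficient variance in their Proposition 5.
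\end{proposition}

\subsection{What About Market-Level Data Alone?}

One would like to drop the rate condition under CC's remaining assumptions alone. This is impossible. Consider their Example 1 with product fixed effects $\bar\xi$, a nonrandom price coefficient and one latent attribute:
\[
u_{ijt}=\bar\xi_j-\alpha p_{jt}+\xi_{jt}+l_j\zeta_i+\varepsilon_{ijt},\qquad\zeta_i\sim N(0,1),\qquad\gamma=(\alpha,\bar\xi,l),\quad l_1>0.
\]
Let $\hat\xi_t(\gamma)$ be the demand shocks implied by $\gamma$, and let $\mathcal L=\{l\in\{-1,1\}^J:l_1=1\}$. Let $\kappa$ be the elasticity of demand for product 1 with respect to the price of product 2, in a market with unit prices and given shares $s^*$.

\begin{proposition}\label{p:agg}
For every $J\ge2$ there are a distribution of bounded data $(s_t,p_t,z_t)$, instruments $Z_t$, shares $s^*$, and parameters $\gamma_l=(1,\bar\xi_l,l)$, $l\in\mathcal L$, such that:
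\begin{enumerate}[label=(\roman*),nosep]
\item $\E[\hat\xi_{jt}(\gamma_l)\mid z_{jt}]=0$ for all $j$ and all $l\in\mathcal L$;
\item near each $\gamma_l$, $\kappa$ and $Z_t\hat\xi_t$ are smooth with bounded derivatives, and at $\gamma_l$ the matrices $V$ and $G'V^{-1}G$ are positive definite;
\item $\kappa(\gamma_l)>7\kappa(\gamma_{\tilde l})>0$ whenever $l_2=1$ and $\tilde l_2=-1$.
\end{enumerate}
\end{proposition}

Property (ii) is Assumption 2 of CC. Suppose the proxy is $\tilde e=\mathbf 1$. The data have the same distribution when this proxy is exact as when the truth has $l_2=-1$. No estimator is consistent in both cases, and no diagnostic can separate them. The failure occurs in the conditional restriction itself, so it differs from the loss of identification studied by Dom\'inguez and Lobato (2004). Ruling it out takes a further assumption, such as completeness of the instruments (Berry and Haile, 2014).

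\subsection{What About Many Products?}

To see when choices can replace proxies as $J$ grows, consider one market with
\[
u_{ij}=\delta_j+\pi\bar y_{ij}+\nu_{ij}+\varepsilon_{ij},\qquad\bar y_i\sim N(0,I_J),\quad\nu_i\sim N(0,\Omega).
\]
We observe the shares $s$ and a sample $(d_i,\bar y_i)_{i\le N}$. Let $\mathcal C_J$ be the set of $(\delta,\pi,\Omega)$ for which $|\pi|$ and $Js_1,\dots,Js_J$ lie in $[1/c,c]$, $s_0\ge1/c$, and $\max_j\Omega_{jj}\le c$. The rank of $\Omega$ is unrestricted.

\begin{proposition}\label{p:many}
Fix a sufficiently large $c$ and let $J\to\infty$. Then
\[
\inf_{\hat\Omega}\sup_{\mathcal C_J}\E\big[J^{-2}\|\hat\Omega-\Omega\|_F^2\big]\to0\quad\text{if and only if}\quad N/J^2\to\infty.
\]
If $N/J^2\to\infty$, a single concave program attains loss $O_p(J/\sqrt N+1/J)$ uniformly on $\mathcal C_J$. The necessity holds even if $\delta$ and $\pi$ are known and $\Omega$ is known to have rank one.
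\end{proposition}

\section{Conclusion}\label{s:conc}

In the Gaussian mixed logit with suitable microdata, efficient inference on counterfactuals requires neither accurate proxies nor knowledge of their dimension. Information from proxies can still be indispensable with market-level data alone, or when there are few consumers relative to $J^2$.

Our results have three limitations. They use normality, heavily so when identification rests on a single covariate. The distribution theory is for fixed $J$; for growing $J$ we establish only the threshold for consistency. Finally, the guarantees are asymptotic, and we have not studied finite-sample performance, where good proxies may help considerably.

\section*{References}
{\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt\parsep0pt}
\item Andrews, D. and X. Cheng (2012): ``Estimation and Inference with Weak, Semi-Strong, and Strong Identification,'' \emph{Econometrica}, 80.
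\item Berry, S. (1994): ``Estimating Discrete-Choice Models of Product Differentiation,'' \emph{RAND Journal of Economics}, 25.
\item Berry, S. and P. Haile (2014): ``Identification in Differentiated Products Markets Using Market Level Data,'' \emph{Econometrica}, 82.
\item Berry, S. and P. Haile (2024): ``Nonparametric Identification of Differentiated Products Demand Using Micro Data,'' \emph{Econometrica}, 92.
\item Berry, S., J. Levinsohn and A. Pakes (1995): ``Automobile Prices in Market Equilibrium,'' \emph{Econometrica}, 63.
\item Berry, S., J. Levinsohn and A. Pakes (2004): ``Differentiated Products Demand Systems from a Combination of Micro and Macro Data: The New Car Market,'' \emph{Journal of Political Economy}, 112.
\item Bonhomme, S., K. Jochmans, W. Newey and M. Weidner (2026): ``Higher-Order Neyman Orthogonality in Moment-Condition Models,'' arXiv:2605.10842.
\item Choi, J., H. Kwon and Y. Liao (2023): ``Inference for Low-rank Models without Estimating the Rank,'' arXiv:2311.16440.
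\item Christensen, T. and G. Compiani (2026): ``From Unstructured Data to Demand Counterfactuals: Theory and Practice,'' arXiv:2601.05374, version of June 20.
\item Conlon, C. and J. Gortmaker (2025): ``Incorporating Micro Data into Differentiated Products Demand Estimation with PyBLP,'' \emph{Journal of Econometrics}.
\item Cordero-Erausquin, D. (2019): ``On Matrix-Valued Log-Concavity and Related Pr\'ekopa and Brascamp--Lieb Inequalities,'' \emph{Advances in Mathematics}, 351.
\item Dom\'inguez, M. and I. Lobato (2004): ``Consistent Estimation of Models Defined by Conditional Moment Restrictions,'' \emph{Econometrica}, 72.
\item Elrod, T. and M. Keane (1995): ``A Factor-Analytic Probit Model for Representing the Market Structure in Panel Data,'' \emph{Journal of Marketing Research}, 32.
\item Fox, J., K. Kim, S. Ryan and P. Bajari (2012): ``The Random Coefficients Logit Model Is Identified,'' \emph{Journal of Econometrics}, 166.
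\item Galichon, A. and B. Salani\'e (2022): ``Cupid's Invisible Hand: Social Surplus and Identification in Matching Models,'' \emph{Review of Economic Studies}, 89.
\item Goettler, R. and R. Shachar (2001): ``Spatial Competition in the Network Television Industry,'' \emph{RAND Journal of Economics}, 32.
\item Goldszmidt, A., L. Henry de Frahan, J. List, M. Mogstad, I. Muir and A. Torgovitsky (2026): ``Price Elasticities in Mixed Logit Demand Models,'' arXiv:2612.38142.
\item Grieco, P., C. Murry, J. Pinkse and S. Sagl (2025): ``Optimal Estimation of Discrete Choice Demand Models with Consumer and Product Data,'' working paper.
\item Gu\'edon, O. and R. Vershynin (2016): ``Community Detection in Sparse Networks via Grothendieck's Inequality,'' \emph{Probability Theory and Related Fields}, 165.
\item Ketz, P. (2018): ``Subvector Inference When the True Parameter Vector May Be Near or at the Boundary,'' \emph{Journal of Econometrics}, 207.
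\item Ketz, P. (2019): ``On Asymptotic Size Distortions in the Random Coefficients Logit Model,'' \emph{Journal of Econometrics}, 212.
\item Ledoux, M. (2001): \emph{The Concentration of Measure Phenomenon}, American Mathematical Society.
\item Leeb, H. and B. P\"otscher (2005): ``Model Selection and Inference: Facts and Fiction,'' \emph{Econometric Theory}, 21.
\item Mackey, L., V. Syrgkanis and I. Zadik (2018): ``Orthogonal Machine Learning: Power and Limitations,'' \emph{Proceedings of ICML}.
\item Raufi, H. (2013): ``Log Concavity for Matrix-Valued Functions and a Matrix-Valued Pr\'ekopa Theorem,'' arXiv:1311.7343.
\item Robinson, P. (1988): ``The Stochastic Difference between Econometric Statistics,'' \emph{Econometrica}, 56.
\item Saumard, A. and J. Wellner (2014): ``Log-Concavity and Strong Log-Concavity: A Review,'' \emph{Statistics Surveys}, 8.
\end{list}}

\appendix
\section{Proofs}\label{s:proofs}

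For symmetric $A$, let $\D_A=\sum_{j,k}A_{jk}\partial^2/\partial v_j\partial v_k$. We use three elementary facts.

First, every derivative of $\Lambda_j$, $0\le j\le J$, is bounded by a constant times $\Lambda_j$. By the heat equation, the derivative of $\E[\phi(v+\nu)]$ with respect to $\Omega$ in direction $A$ is $\frac12\E[\D_A\phi(v+\nu)]$, and likewise for derivatives of $\phi$. Hence all derivatives of $\sigma$ extend continuously to singular $\Omega$, and all derivatives of $\log\sigma_j$ in $(v,\Omega)$ are bounded. By Whitney's extension theorem, Taylor expansions and the implicit function theorem remain available at singular $\Omega$.

Second, $\Lambda$ is holomorphic and bounded on $\{\max_k|\mathrm{Im}\,v_k|<\pi/4\}$. So $\sigma(\cdot,\Omega)$ is real analytic.

Third, $\nabla_v\sigma=\E[M]\succ0$. So $\sigma(\cdot,\Omega)$ is injective.

\subsection{Proofs for the Bias Correction}

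\begin{lemma}\label{l:line}
Let $a,b\in\R^J$ and $\Omega\succeq0$, and let the entries of $(0,b)$ be distinct.
\begin{enumerate}[label=(\alph*),nosep]
\item If $\sigma(a+ub,\Omega)=\sigma(\tilde a+u\tilde b,\tilde\Omega)$ for all $u$ in an open interval, then $(\tilde a,\tilde b,\tilde\Omega)=(a,b,\Omega)$.
\item If the derivative of $\sigma$ at $(a+ub,\Omega)$ in direction $(\dot a+u\dot b,\ A+cu^2bb')$ is zero for all $u$ in an open interval, then $\dot a$, $\dot b$, $A$ and $c$ are all zero.
\end{enumerate}
\end{lemma}

\begin{proof}
By analyticity, both identities extend to all $u\in\R$. Measure utilities relative to the alternative with the smallest entry of $(0,b)$. This replaces $(a,b,\Omega)$ by $(Qa,Qb,Q\Omega Q')$ for an invertible $Q$. So we may assume $0<b_1<\dots<b_J$.

Put $x_j=\exp(a_j+\Omega_{jj}/2)$ and $\Xi=\sum_k\exp(v_k+\nu_k)$. Substitute the identity $(1+\Xi)^{-1}=\sum_{m<n}(-\Xi)^m+(-\Xi)^n/(1+\Xi)$ into $\Lambda_j$ and take Gaussian expectations. For every $n$, as $u\to-\infty$,
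\begin{multline}\label{e:series}
\frac{\sigma_j(a+ub,\Omega)}{x_j\exp(ub_j)}=\sum_{m<n}(-1)^m\sum_{k_1,\dots,k_m}\Big(\prod_{i}x_{k_i}\Big)\exp\Big(\sum_i\Omega_{jk_i}+\sum_{i<i'}\Omega_{k_ik_{i'}}+u\sum_ib_{k_i}\Big)\\+O(\exp(nb_1u)).
\end{multline}
(The leading term corresponds to the small-probability approximation of Goldszmidt et al., 2026.) Only finitely many exponents lie below any given level, so the coefficient of each is determined by the function.

The coefficient of $\exp(ub_k)$ on the right is $-x_k\exp(\Omega_{jk})$ plus terms with $m\ge2$ and $\sum_ib_{k_i}=b_k$. In those terms every $k_i<k$. They therefore involve only $x$ and the first $k-1$ columns of $\Omega$.

For (a), $\sigma_0\to1$ as $u\to-\infty$, which forces $\tilde b_j>0$ for all $j$. So both sides have expansions of the form \eqref{e:series}. The leading terms give $\tilde b=b$ and $\tilde x=x$. Induction on $k$ shows that the $k$th columns of $\Omega$ and $\tilde\Omega$ agree. Then $\tilde a=a$.

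For (b), the directional derivative is the expectation of $(\dot a+u\dot b)'\nabla+\frac12\D_{A+cu^2bb'}$ applied to $\Lambda_j$. The $v$-derivatives of the remainder $\exp(v_j+\nu_j)\Xi^n/(1+\Xi)$ are bounded by a constant times $\exp(v_j+\nu_j)\Xi^n$. So the expansion of $\sigma_j$ can be differentiated term by term, at the cost of a factor $O(u^2)$ in the remainder. The leading term is
\[
x_j\exp(ub_j)\big(\dot a_j+A_{jj}/2+u\dot b_j+cu^2b_j^2/2\big).
\]
Hence $c=0$, $\dot b=0$ and $\dot a_j+A_{jj}/2=0$, so $x$ has derivative zero. The derivative of the coefficient of $\exp(ub_k)$ is then $-x_k\exp(\Omega_{jk})A_{jk}$ plus a linear function of the first $k-1$ columns of $A$. By induction $A=0$, and then $\dot a=0$.
\end{proof}

To prove a statement along a sequence in $\mathcal P$, it suffices to prove it along a further subsequence of any subsequence. We may therefore assume that $\gamma_0$, the shares $(s_t)_{t\le\tau}$, and $G,V,K,h,\Var(k_t(\gamma_0))$ converge. The limiting shares are interior because mean utilities are bounded. The limit $\eta_*$ of $\eta_0$ satisfies Assumption~\ref{a:1}(v). Let $I_*$ be the limit of the $\eta$-block of $\sum_tI_t(\gamma_0)/\rho_t$.

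\begin{lemma}\label{l:lik}
Under Assumption~\ref{a:1}, $I_*\succ0$. An estimator $\tilde\eta\in\mathcal E$ satisfies \eqref{e:pilot} if and only if $\tilde\eta-\eta_0=O_p(T^{-1/2})$. In that case,
\[
T^{-1}\nabla_\eta\ell(\tilde\eta)=T^{-1}\nabla_\eta\ell(\eta_0)-I_*(\tilde\eta-\eta_0)+o_p(T^{-1/2}).
\]
\end{lemma}

\begin{proof}
\emph{Identification.} Suppose that, at the limiting shares, $\eta$ and $\eta_*$ give the same choice probabilities $P_t$-almost everywhere for each $t\le\tau$. By continuity they agree on the supports. Lemma~\ref{l:line}(a) gives $\Omega_t(\eta)=\Omega_t(\eta_*)$. Injectivity of $\sigma(\cdot,\Omega_t)$ shows that the indices $\delta_t+C_ty$ agree on the support of $P_t$. As $P_t$ has nonsingular variance, $C_t(\eta)=C_t(\eta_*)$. Assumption~\ref{a:1}(iv) gives $\eta=\eta_*$.

Similarly, if $\dot\eta'I_*\dot\eta=0$ then the choice probabilities have derivative zero in direction $\dot\eta$ on the supports. Lemma~\ref{l:line}(b) gives $\Omega_t(\dot\eta)=0$. Since $\nabla_v\sigma\succ0$, the index has derivative zero, so $C_t(\dot\eta)=0$. Thus $\dot\eta=0$.

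\emph{Rate.} Each summand of $\ell$ and its first three derivatives are bounded by a constant times $(1+\|y_{it}\|)^3$, and they are continuous in the shares. So $T^{-1}\ell$ and its Hessian converge in probability, uniformly on $\mathcal E$, to continuous limits. By Jensen's inequality and identification, the limit of $T^{-1}\ell$ is uniquely maximized at $\eta_*$. Any estimator satisfying \eqref{e:pilot} is therefore consistent.

Choice probabilities sum to one identically. Hence the score has mean zero and the information equality holds, also on the boundary of $\mathcal E$. For any consistent $\tilde\eta$, with $\Delta=\tilde\eta-\eta_0$, Taylor's theorem on the convex set $\mathcal E$ gives
\[
\ell(\tilde\eta)-\ell(\eta_0)=\nabla_\eta\ell(\eta_0)'\Delta-\tfrac T2\Delta'(I_*+o_p(1))\Delta,\qquad\nabla_\eta\ell(\eta_0)=O_p(\sqrt T).
\]
Both directions of the equivalence follow. The last claim is the Taylor expansion of the score.
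\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:main}]
If $\dot\gamma$ is in the null space of the limit of $H$, then $\dot\eta=0$ by Lemma~\ref{l:lik}. Then $G\dot\gamma=-\E[Z_tX_t]\dot\beta\to0$, so $\dot\beta=0$. As this holds along every convergent sequence, $H$ is uniformly positive definite.

\emph{Step 1: rates.} Let $\rank\Omega_0\le r$, and use operator norms. By Lemma~\ref{l:lik}, $\check\eta-\eta_0=O_p(T^{-1/2})$. Since $\hat\Omega$ is a best approximation of $\check\Omega$ of rank at most $r$,
\[
\varepsilon_T:=\|\hat\Omega-\Omega_0\|\le2\|\check\Omega-\Omega_0\|=O_p(T^{-1/2}).
\]
The sample moments at $(\beta_0,\hat\eta)$ are $O_p(T^{-1/2})$, and so are those at the minimizer $(\hat\beta,\hat\eta)$. Subtracting and using Assumption~\ref{a:1}(ii) gives $\Delta:=\hat\gamma-\gamma_0=O_p(T^{-1/2})$. By Assumption~\ref{a:1}(i) and Chebyshev's inequality, $\hat G,\hat V,\hat K,\hat h$ and $\hat s_k^2$ are consistent. So is $\hat H$, by continuity of $I_t$.

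\emph{Step 2: the rank restriction.} We claim that
\begin{equation}\label{e:rank}
\hat w\|\hat P-P\|=o_p(1),\qquad\hat w\|\hat P\Omega_0\hat P\|=o_p(T^{-1/2}),\qquad\hat W-W=o_p(1).
\end{equation}
This is immediate for $r=0$, so let $r\ge1$. Orthogonal projectors of equal rank satisfy $\|\hat P-P\|=\|(I-\hat P)P\|$. Hence
\[
\lambda_r(\hat\Omega)\|\hat P-P\|\le\|\hat\Omega P\|=\|(\hat\Omega-\Omega_0)P\|\le\varepsilon_T,
\]
and $\hat w\|\hat P-P\|\le\sqrt T\varepsilon_T/\log T=o_p(1)$. The second claim follows from the identity $\hat P\Omega_0\hat P=(\hat P-P)(\Omega_0-\hat\Omega)\hat P$.

For the third, $R$ is a smooth function of $(H,P)$, and so is Lipschitz on compact sets on which $H\succ0$. Thus $\hat w(\hat R-R)=o_p(1)$. Weyl's inequality gives $|\hat w-w|\le\sqrt T\varepsilon_T/\log T$. Together with $\hat H-H=o_p(1)$, these prove \eqref{e:rank}.

\emph{Step 3: expansion.} Let $\bar g_0$ and $\bar k_0$ be the sample means at $\gamma_0$. Put
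\[
Y_0=\bar k_0-\kappa_0-K'V^{-1}\bar g_0,\qquad S_0=G'V^{-1}\bar g_0-T^{-1}\dot\ell(\eta_0).
\]
Taylor's theorem and Lemma~\ref{l:lik} give, up to $o_p(T^{-1/2})$,
\[
\bar k-\hat K'\hat V^{-1}\bar g-\kappa_0=Y_0+\hat h'\Delta,\qquad\hat S=S_0+\hat H\Delta.
\]
Since $I-\hat W\hat H=\hat w(I-\hat R\hat H)$, we obtain
\[
\hat\kappa_r-\kappa_0=Y_0-\hat h'\hat WS_0+\hat w\,\hat h'(I-\hat R\hat H)\Delta+o_p(T^{-1/2}).
\]
The matrix $I-\hat R\hat H$ is $O_p(1)$ and annihilates the columns of $\hat U$. Subtracting $\hat P(\hat\Omega-\Omega_0)\hat P=-\hat P\Omega_0\hat P$ from the $\Omega$-component of $\Delta$ leaves a vector in their span. By \eqref{e:rank}, therefore,
\[
\sqrt T(\hat\kappa_r-\kappa_0)=\sqrt T(Y_0-h'WS_0)+o_p(1).
\]
The first $\tau$ markets contribute $O(1/T)$ to $\bar g_0$ and $\bar k_0$. Apart from those terms, $Y_0$ and $S_0$ are centered sums of independent variables with bounded third moments, and they are uncorrelated. The variances of $\sqrt TY_0$ and $\sqrt TS_0$ are $\Var(k_t(\gamma_0))-K'V^{-1}K+o(1)$ and $H+o(1)$. Lyapunov's theorem applies, and $\hat V_r-V_r\to_p0$ by Step 1 and \eqref{e:rank}. This proves (i).

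\emph{Step 4: part (ii).} For fixed $\Omega_0$, Weyl's inequality and Step 1 give $\Pr(\hat r=r_0)\to1$. With $r=r_0$ we have $w=1$ for large $T$, so $WHW=RHR=R$. Now apply Step 3.

\emph{Step 5: part (iii).} Let $U$ be the Jacobian of our coordinates with respect to CC's Cholesky coordinates. Let the micro moments in market $t$ have variance $V_t^m$, and let $\dot m_t$ be the Jacobian of their model-implied mean in our coordinates. By the chain rule, CC's variance is
\begin{gather*}
V_{bc}=\Var(k_t(\gamma_0))-K'V^{-1}K+h'U(U'H^mU)^{-1}U'h,\\
H^m=G'V^{-1}G+\sum_{t\le\tau}\dot m_t'(\rho_tV_t^m)^{-1}\dot m_t.
\end{gather*}
Their assumption that $U'H^mU\succ0$ implies that $U$ has full column rank. If $\Omega_0=LL'$, each column of $U$ has $\dot\Omega=\dot LL'+L\dot L'$, so $P\dot\Omega P=0$. The Cholesky factor has $Jr_0-r_0(r_0-1)/2$ free entries, which is the dimension of $\{\dot\Omega:P\dot\Omega P=0\}$. Hence $R=U(U'HU)^{-1}U'$.

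Finally, $\dot m_t$ is the covariance between the micro moments and the score. So $\dot m_t'(V_t^m)^{-1}\dot m_t$ is the variance of the linear projection of the score on those moments. It is at most $I_t$, with equality if the score is affine in them. Thus $H^m\preceq H$, and (iii) follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:case2}]
The summands of $\ell$ and their first three derivatives are bounded by a constant times $(1+\|(p_i,y_i)\|)^6$. The score is bounded by a constant times $(1+\|(p_i,y_i)\|)^2$, and it is uncorrelated with $k_i$. So the proofs of Lemma~\ref{l:lik} and Proposition~\ref{p:main} carry over, with $H^m=H$ in Step 5, once we establish identification and nonsingular information at every $\gamma$ with $\bar\alpha\ne0$.

Let $a=\xi+Cy^*$ and $\chi(x)=\sigma(a+xp^*,\Omega)$, including the outside coordinate. Choice probabilities at $(up^*,y^*)$ are $f(u)=\E[\chi(u\alpha_i)]$. The function $f$ is analytic on $(0,\infty)$. This is clear if $\varsigma=0$. Otherwise $f$ integrates a bounded function against the $N(u\bar\alpha,u^2\varsigma)$ density, which is holomorphic in $u$, with an integrable bound, near each $u>0$. If $j$ indexes the largest entry of $(0,p^*)$, then
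\begin{equation}\label{e:ends}
\lim_{u\to\infty}f_j(u)=\Pr(\alpha_i>0),\qquad f^{(k)}(0)=\E[\alpha_i^k]\,\chi^{(k)}(0),\quad k\ge0.
\end{equation}
All the moments $\E[\alpha_i^k]$ are nonzero because $\bar\alpha\ne0$.

\emph{Identification.} Suppose $\tilde\gamma$ gives the same choice probabilities, so that $\tilde f=f$ on $(0,\infty)$. Since $f'(0)\ne0$, the coefficient $\tilde\alpha_i$ also has nonzero mean. By \eqref{e:ends}, $\Pr(\tilde\alpha_i>0)=\Pr(\alpha_i>0)$. Hence $\tilde\alpha_i$ is distributed as $c\alpha_i$ for some $c>0$. The second part of \eqref{e:ends} and analyticity give $\chi(x)=\tilde\chi(cx)$ for all $x$. Lemma~\ref{l:line}(a) yields $c=1$ and $\tilde\Omega=\Omega$. Injectivity of $\sigma$ in $v$ and Assumption~\ref{a:2}(ii) then identify $\xi$ and $C$.

\emph{Information.} Suppose the choice probabilities have derivative zero in direction $\dot\gamma$ on the support. If $\varsigma=0$, Lemma~\ref{l:line}(b) with $b=\bar\alpha p^*$ shows that the components of $\dot\gamma$ in $(\bar\alpha,\varsigma,\Omega)$ vanish.

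If $\varsigma>0$, write $\alpha_i=c\alpha^*$ with $\alpha^*\sim N(m,1)$, and use $(m,c)$ as coordinates. Let $\dot\chi(x)$ be the derivative of $\sigma(a+xcp^*,\Omega)$ in direction $(\dot a,\dot c,\dot\Omega)$. As $x\to\pm\infty$, one choice probability tends to one exponentially fast. So $\dot\chi$ is bounded and tends to zero. By analyticity as before,
\[
\dot m\,\E[(\alpha^*-m)\chi(uc\alpha^*)]+\E[\dot\chi(u\alpha^*)]=0\qquad\text{for all }u>0.
\]
Letting $u\to\infty$ in coordinate $j$ gives $\dot m\,\E[(\alpha^*-m)1\{\alpha^*>0\}]=0$. The expectation is the standard normal density at $m$, so $\dot m=0$. Differentiating repeatedly at $u=0$ now gives $\dot\chi\equiv0$. By Lemma~\ref{l:line}(b), $\dot c=0$ and $\dot\Omega=0$.

In both cases it follows that $\dot\xi+\dot Cy=0$ on the support. Hence $\dot\gamma=0$.
\end{proof}

\subsection{Proofs for the Pilot}

For symmetric $A$ with diagonal vector $a$, let $F_A=a-2A\Lambda$. Then
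\begin{equation}\label{e:id}
\nabla\D_A\phi=MF_A,\qquad\D_A^2\phi=F_A'MF_A-2\tr(AMAM).
\end{equation}
To see this, let $Y$ be a vector of choice indicators with mean $\Lambda$. Its cumulants are the derivatives of $\phi$. With $Q=(Y-\Lambda)'A(Y-\Lambda)$, the formulas for third and fourth cumulants give $\nabla\D_A\phi=\mathrm{Cov}(Y,Q)$ and $\D_A^2\phi=\Var(Q)-2\tr(AMAM)$. Since $Y'AY=a'Y$, the variable $Q$ equals $F_A'Y$ plus a constant, and \eqref{e:id} follows.

Identity \eqref{e:id} is a real form of the classical curvature formula for the Fubini--Study metric. It makes $M$ log-concave in Raufi's sense. The next lemma specializes the argument of Cordero-Erausquin (2019) to this weight.

\begin{lemma}\label{l:BL}
Let $z$ have a strongly log-concave density, and let $\max_j(LL')_{jj}\le\omega$. Evaluate $\Lambda$ and $M$ at $\delta+Lz$. For every symmetric $A$,
\[
\min_{c\in\R^J}\E[(A\Lambda-c)'M(A\Lambda-c)]\le\frac{\omega}{1+2\omega}\,\E[\tr(AMAM)].
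\]
\end{lemma}

\begin{proof}
The case $\omega=0$ is trivial. Both sides are continuous under weak convergence of $z$, because $\Lambda$ and $M$ are bounded and continuous and $\E[M]\succ0$. For independent standard normal $\zeta$, the vector $(z+\epsilon\zeta)/\sqrt{1+\epsilon^2}$ is again strongly log-concave (Saumard and Wellner, 2014). So we may assume that the density is $\exp(-\psi)$, with $\psi$ smooth and $\nabla^2\psi\succeq I$.

Let $\rho=M\exp(-\psi)$. For $\R^J$-valued functions of $z$, put $\langle f,\tilde f\rangle=\int f'\rho\tilde f\,dz$. The formal adjoint of $\partial_k=\partial/\partial z_k$ is $\partial_k^*=-\partial_k-\Theta_k$, where $\Theta_k=M^{-1}\partial_kM-(\partial_k\psi)I$. Let $\mathcal A=\sum_k\partial_k^*\partial_k$.

Take $f$ smooth with compact support, and let $U$ be the matrix with columns $U_k=\partial_kf$. Since $\partial_m\partial_k^*=\partial_k^*\partial_m-(\partial_m\Theta_k)$,
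\[
\|\mathcal Af\|^2=\sum_{k,m}\|\partial_k\partial_mf\|^2-\sum_{k,m}\langle(\partial_m\Theta_k)U_k,U_m\rangle.
\]
Let $S=(UL'+LU')/2$, treated as a constant matrix in $\D_S$. By symmetry of the derivatives of $\phi$, we have $\sum_k(\partial_kM)U_k=\nabla\D_S\phi$ and $\sum_{k,m}U_m'(\partial_k\partial_mM)U_k=\D_S^2\phi$. Hence, pointwise,
\begin{align*}
-\sum_{k,m}U_m'M(\partial_m\Theta_k)U_k&=(\nabla\D_S\phi)'M^{-1}\nabla\D_S\phi-\D_S^2\phi+\tr(\nabla^2\psi\,U'MU)\\
&\ge2\tr(SMSM)+\tr(U'MU),
\end{align*}
by \eqref{e:id}. Moreover, $\tr(SMSM)\le\tr(U'MU)\tr(L'ML)$ and $\tr(L'ML)\le\sum_j\Lambda_j(LL')_{jj}\le\omega$. Therefore
\[
\|\mathcal Af\|^2\ge(2+1/\omega)\,\E[\tr(SMSM)].
\]
The Jacobian of $A\Lambda$ in $z$ is $AML$. So $\langle A\Lambda,\mathcal Af\rangle=\E[\tr(U'MAML)]=\E[\tr(AMSM)]$. By the Cauchy--Schwarz inequality,
\[
\langle A\Lambda,\mathcal Af\rangle^2\le\frac{\omega}{1+2\omega}\,\E[\tr(AMAM)]\,\|\mathcal Af\|^2.
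\]
This bounds the squared norm of the projection of $A\Lambda$ on the closure of the range of $\mathcal A$.

It remains to show that any $g$ with $\|g\|<\infty$ that is orthogonal to this range is constant. Such a $g$ solves $\mathcal Ag=0$ weakly. The principal part of $\mathcal A$ is minus the Laplacian, so $g$ is smooth. For a smooth, compactly supported scalar $\theta$,
\[
\sum_k\|\partial_k(\theta g)\|^2=\int|\nabla\theta|^2g'\rho g\,dz+\langle\mathcal Ag,\theta^2g\rangle=\int|\nabla\theta|^2g'\rho g\,dz.
\]
Take $\theta=1$ on growing balls, with $\sup|\nabla\theta|\to0$. Then $\partial_kg=0$ for all $k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:concave}]
By Jensen's inequality, $\E[\phi(b\tilde y+\nu)]\ge\E[\max\{0,\max_j(b\tilde y)_j\}]$. The right side is the support function of $\mathcal U$. So the objective in \eqref{e:Psi} is coercive, uniformly in $\Omega$ and locally uniformly in $\mu\in\mathcal U$. Its Hessian in $b$ is positive definite. The minimizer is therefore unique and continuously differentiable in $(\Omega,\mu)$. The map $b\mapsto\E[d\tilde y']$ is open, so all model-implied moments lie in $\mathcal U$. These facts do not use log-concavity, and they also hold for $y\sim P_t$.

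The envelope theorem gives $2\nabla_\Omega\Psi=\E[M]$. Put $\dot v=\dot b\tilde y$. By \eqref{e:id}, the second derivative of $\E[\phi(b\tilde y+\nu)]$ in direction $(\dot b,A)$ is
\begin{multline*}
\E\big[\dot v'M\dot v+\dot v'\nabla\D_A\phi+\tfrac14\D_A^2\phi\big]\\
=\E\big[(\dot v+F_A/2)'M(\dot v+F_A/2)\big]-\tfrac12\E[\tr(AMAM)].
\end{multline*}
Its minimum over $\dot b$ is $\nabla_\Omega^2\Psi[A,A]$. The first term on the right is nonnegative, which gives the upper bound in \eqref{e:curv}. For the lower bound, restrict $\dot v$ to constants. Apply Lemma~\ref{l:BL} with $z=(y,\zeta)$, where $\zeta$ is standard normal, and $L=[C,\Omega^{1/2}]$. The bound follows because $1-2\omega/(1+2\omega)=1/(1+2\omega)$.

For \eqref{e:norm}, let $\iota_1,\dots,\iota_J$ be the coordinate vectors and $\iota_0=0$. Then $M=\frac12\sum_{j,k\ge0}\Lambda_j\Lambda_k(\iota_j-\iota_k)(\iota_j-\iota_k)'$, so
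\[
\tr(AMAM)=\tfrac14\sum_{j,k,l,m\ge0}\Lambda_j\Lambda_k\Lambda_l\Lambda_m\big((\iota_j-\iota_k)'A(\iota_l-\iota_m)\big)^2.
\]
The same formula with $s$ in place of $\Lambda$ gives $\|A\|_s^2$. The gradient of $\log\Lambda_j$ in $z$ is $L'(\iota_j-\Lambda)$, which has norm at most $2\sqrt\omega$. Let $a_j=\E[\log\Lambda_j]$. Under a strongly log-concave density, a centered $1$-Lipschitz function $F$ satisfies $\E[\exp(tF)]\le\exp(t^2/2)$ (Ledoux, 2001). Hence
\begin{equation}\label{e:mom}
\E[\Lambda_j^t]\le\exp(ta_j+2t^2\omega),\qquad\exp(a_j)\le s_j\le\exp(a_j+2\omega).
\end{equation}
By Jensen's and H\"older's inequalities, $\E[\Lambda_j\Lambda_k\Lambda_l\Lambda_m]/(s_js_ks_ls_m)$ lies between $\exp(-8\omega)$ and $\exp(32\omega)$. This proves \eqref{e:norm}.

Finally, the gradient of a strictly concave function is injective. So $\mu$ and $\E[M]$ determine $\Omega$, and then $b$.
\end{proof}

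\begin{proof}[Proof of Proposition~\ref{p:pilot}]
Pass to a convergent subsequence as before. Fix $t\le\tau$ and write $\Omega_{t0}=\Omega_t(\eta_0)$. On the event $\{y^d=y^d_*\}$, the utility index is affine in $y^c$. The mean $\mu_t$ of $\hat\mu_t$ is the model-implied moment when $y^c\sim q$. The density $q$ is Lipschitz and vanishes on the boundary of the cube, so integration by parts gives
\[
\E[\hat D_t]=-\int\sigma\,\nabla_{\bar y}q'\,dy^c=\pi_0\int(\nabla_v\sigma)\,q\,dy^c=2\pi_0\nabla_\Omega\Psi(\Omega_{t0};\mu_t).
\]
Both $\hat\mu_t$ and $\hat D_t$ are averages of bounded variables, so they are within $O_p(T^{-1/2})$ of their means.

Let $\pi$ be the grid point nearest $\pi_0$. The gradient of the objective in step (a) at $\Omega_{t0}$ is then $O_p(T^{-1/2})$. For $\mu$ near the limit of $\mu_t$ and $\Omega\in\mathcal K_\omega$, the minimizers in \eqref{e:Psi} are bounded. By Proposition~\ref{p:concave}, with probability approaching one the objective is strongly concave on $\mathcal K_\omega$ with a fixed modulus. Hence $\check\Omega_t-\Omega_{t0}=O_p(T^{-1/2})$.

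The minimizer in step (b) is continuously differentiable in $(\Omega,\mu)$, so $\check C_t-C_t(\eta_0)=O_p(T^{-1/2})$. Assumption~\ref{a:1}(iv) gives $\check\eta(\pi)-\eta_0=O_p(T^{-1/2})$. By Lemma~\ref{l:lik}, $\check\eta(\pi)$ satisfies \eqref{e:pilot}. The selected candidate has at least as large a likelihood.
\end{proof}

\subsection{Proofs for Market-Level Data and Many Products}

\begin{proof}[Proof of Proposition~\ref{p:agg}]
Let $\delta(s;l)$ be the inverse of $\sigma(\cdot,ll')$. With $x_j=\exp(\delta_j+l_j^2/2)$, shares are smooth in $(x,l)$ up to the boundary of the orthant $x\ge0$. As in \eqref{e:series}, $s_j=x_j(1-\sum_k\exp(l_jl_k)x_k+O(\|x\|^2))$, where the factor in parentheses is also smooth. By the inverse function theorem at $x=0$,
\begin{equation}\label{e:small}
\delta_j(s;l)=\log s_j-l_j^2/2+\sum_k\exp(l_jl_k)s_k+O(\|s\|^2),
\end{equation}
and this expansion may be differentiated in $l$.

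Let $\mathcal S_j$ be the span of the constant function and the functions $\Delta_{jl}=\delta_j(\cdot;l)-\delta_j(\cdot;\mathbf 1)$, $l\in\mathcal L$. Since $l_j^2=1$, no element of $\mathcal S_j$ has a term in $\log s_j$ or a linear term in $s_j$. In contrast, the coefficient of $s_j$ in $\dot l'\nabla_l\delta_j(\cdot;l)$ is $2\exp(1)l_j\dot l_j$. So for $l\in\mathcal L$,
\begin{equation}\label{e:indep}
\dot l'\nabla_l\delta_j(\cdot;l)-\dot\alpha\,\delta_j(\cdot;\mathbf 1)\in\mathcal S_j\quad\Longrightarrow\quad\dot\alpha=0\text{ and }\dot l_j=0.
\end{equation}
All functions appearing here span a finite-dimensional space of continuous functions on the open simplex. Restriction of this space to a large enough open set $\mathcal O$, with compact closure in the open simplex, is injective. Let $s_t$ be uniform on $\mathcal O$. Then \eqref{e:indep} holds in $L^2(\mathcal O)$.

Project $\delta_j(\cdot;\mathbf 1)$ and the components of $\nabla_l\delta_j(\cdot;l)$, $l\in\mathcal L$, onto the orthogonal complement of $\mathcal S_j$ in $L^2(\mathcal O)$. Rescale the projections so that they are bounded by $1/2$, and call them $f_{j1},\dots,f_{jm}$. Given $s_t$, draw the $z_{jt}\in\{\pm1,\dots,\pm m\}$ independently, with $\Pr(z_{jt}=\pm k\mid s_t)=(1\pm f_{jk}(s_t))/(2m)$. Then, for any bounded $F$,
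\begin{equation}\label{e:cond}
\E[F(s_t)\mid z_{jt}=\pm k]=\E[F(s_t)]\pm\E[F(s_t)f_{jk}(s_t)].
\end{equation}
Let $\xi_t$ be uniform on $[-1,1]^J$ and independent of $(s_t,z_t)$. Set $p_{jt}=c+\xi_{jt}-\delta_j(s_t;\mathbf 1)$, with $c$ large enough that prices are positive. Let the $j$th entry of $\bar\xi_l$ be $c+\E[\Delta_{jl}(s_t)]$. Then
\[
\hat\xi_{jt}(\gamma_l)=\xi_{jt}+\Delta_{jl}(s_t)-\E[\Delta_{jl}(s_t)],
\]
and (i) follows from \eqref{e:cond}.

Let $Z_t\hat\xi_t$ stack the variables $1\{z_{jt}=k\}\hat\xi_{jt}$ over $j$ and over all values $k$ of $z_{jt}$. Smoothness and boundedness are clear. Independence of $\xi_t$ gives $V\succeq\E[Z_tZ_t']/3\succ0$. If $G\dot\gamma=0$ at $\gamma_l$, then the function in \eqref{e:indep} has constant mean given $z_{jt}$. By \eqref{e:cond} it is orthogonal to every $f_{jk}$, so it lies in $\mathcal S_j$. As this holds for all $j$, we get $\dot\alpha=0$ and $\dot l=0$. The fixed-effect component of $\dot\gamma$ then vanishes too. This proves (ii).

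Finally, $\kappa(\gamma_l)=\E[\Lambda_1\Lambda_2]/s_1^*=\exp(l_1l_2)s_2^*(1+o(1))$ as $s^*\to0$. Since $\exp(2)>7$, (iii) holds for small $s^*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:many}]
\emph{Sufficiency.} Let $N/J^2\to\infty$. All bounds below are uniform on $\mathcal C_J$. Put $\omega=c+c^2$ and $\Omega^+=\Omega+\pi^2I\in\mathcal K_\omega$, so that $s=\sigma(\delta,\Omega^+)$. Let $\hat D=N^{-1}\sum_id_i\bar y_i'$ and $\hat\pi=\tr(\hat D)/(1-s_0)$. With no covariates in \eqref{e:Psi}, let $\hat\Omega$ maximize $2\Psi(A;s)-\tr(A\hat D)/\hat\pi$ over $A\in\mathcal K_\omega$.

Gaussian integration by parts gives $\E[\hat D]=\pi\bar M$, where $\bar M=\E[M]=2\nabla_\Omega\Psi(\Omega^+;s)$. Let $\Upsilon=\hat D-\pi\bar M$. For sign vectors $a$ and $b$, the variable $(a'd_i)(b'\bar y_i)$ has sub-Gaussian norm $O(\sqrt J)$. Following Gu\'edon and Vershynin (2016), we combine Grothendieck's inequality with a union bound over the $4^J$ pairs:
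\[
\sup_{A\in\mathcal K_\omega}|\tr(A\Upsilon)|\le2\omega\max_{a,b\in\{-1,1\}^J}a'\Upsilon b=O_p(J/\sqrt N).
\]
Taking $A=\omega I$ bounds $\tr(\Upsilon)$. By \eqref{e:mom}, $\tr(\bar M)=1-s_0-\sum_{j\ge1}\E[\Lambda_j^2]=1-s_0+O(1/J)$. As $1-s_0\ge1/c$, we have $\hat\pi-\pi=O_p(J/\sqrt N+1/J)$.

Let $\Delta=\hat\Omega-\Omega^+$. Compare the objective at $\hat\Omega$ and at $\Omega^+$, and use Proposition~\ref{p:concave}. For a constant $c'>0$ depending only on $c$,
\[
c'\|\Delta\|_s^2\le\tr\big(\Delta(\bar M-\hat D/\hat\pi)\big)=(1-\pi/\hat\pi)\tr(\Delta\bar M)-\tr(\Delta\Upsilon)/\hat\pi.
\]
Since $|\tr(\Delta\bar M)|\le\omega$, the right side is $O_p(J/\sqrt N+1/J)$. Also $M_s\succeq s_0\diag(s)$, so $\|\Delta\|_s^2\ge c^{-4}J^{-2}\|\Delta\|_F^2$. Finally $J^{-2}\|\Omega^+-\Omega\|_F^2=\pi^4/J$. This gives the rate. The loss is bounded, so its expectation tends to zero.

\emph{Necessity.} Pass to a subsequence with $N=O(J^2)$. Suppose first that $J=2m$. Take $\pi=1$, $\delta_j=-\log J$ and $\Omega=ll'$, where $l=(\theta_1,-\theta_1,\dots,\theta_m,-\theta_m)'$ and $\theta\in\{-1,1\}^m$. Let $B_{\pm1}=J^{-1}\sum_{j:l_j=\pm1}\exp(\bar y_j)$. For $\zeta\sim N(0,1)$ and $k\in\{0,1\}$, put
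\[
f_k(a,b)=\E\Big[\frac{\exp(k\zeta)}{1+a\exp(\zeta)+b\exp(-\zeta)}\Big].
\]
By symmetry of $\zeta$, the choice probabilities given $\bar y$ are $f_0(B_1,B_{-1})$ for the outside option and $J^{-1}\exp(\bar y_j)f_1(B_{l_j},B_{-l_j})$ for product $j$. The inside shares are therefore all equal and do not depend on $\theta$. By the law of large numbers, $Js_j$ and $s_0$ have positive limits. So these parameters lie in $\mathcal C_J$ for large $c$.

The denominator in $f_k$ is at least one. The Cauchy--Schwarz inequality thus bounds $\|\nabla f_k\|$ by a constant times $\sqrt{f_k}$, so $\sqrt{f_k}$ is Lipschitz on $[0,\infty)^2$. Changing the sign of one $\theta_i$ has two effects. It moves $B_{\pm1}$ by $O(1/J)$ in $L^4$. It also swaps the arguments of $f_1$ for two products, and $B_1-B_{-1}$ is $O(J^{-1/2})$ in $L^4$. The squared Hellinger distance for one observation is therefore
\[
O(J^{-2})+2J^{-1}\,O(J^{-1})=O(J^{-2}).
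\]
As $N=O(J^2)$, the Hellinger affinity between the two samples is bounded away from zero. So is the sum of the error probabilities of any test between them.

We finish with Assouad's argument. Fix $\theta_i=1$ for $i\le\lceil m/2\rceil$ and draw the other signs uniformly. For each free $i$, the first $2\lceil m/2\rceil$ entries of row $2i-1$ of $\Omega$ equal $\theta_i(1,-1,\dots,1,-1)$. Given any $\hat\Omega$, estimate $\theta_i$ by the sign that fits these entries better. This test errs with probability bounded away from zero, and an error adds at least $m$ to $\|\hat\Omega-\Omega\|_F^2$. Summing over the $\lfloor m/2\rfloor$ free rows, the Bayes risk is bounded away from zero.

For odd $J$, add one product with $l_J=0$. This replaces the $1$ in the denominator of $f_k$ by $1+\exp(\bar y_J)/J$, and the added product has probability $J^{-1}\exp(\bar y_J)f_0$. The same bounds apply.
\end{proof}

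\end{document}
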